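\documentclass[11pt]{article}

\usepackage{amsmath,amsthm,amssymb}
\usepackage{times}
\usepackage{geometry}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem*{thmintro}{Theorem \ref{main}}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{condition}{Condition}
\theoremstyle{remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\sA}{\mathcal{A}}
\newcommand{\sD}{\mathcal{D}}
\newcommand{\sP}{\mathcal{P}}
\newcommand{\sQ}{\mathcal{Q}}
\newcommand{\sT}{\mathcal{T}}
\newcommand{\mC}{\mathbb{C}}
\newcommand{\mR}{\mathbb{R}}
\newcommand{\mZ}{\mathbb{Z}}
\newcommand{\mH}{\mathbb{H}'}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\image}{\operatorname{im}}
\newcommand{\ec}{\image(Z)_{\mathrm{eff}\cap\mathrm{comp}}}

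\title{Autoequivalences, stability conditions, and a short proof of Lowrey's criterion}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\maketitle

\begin{abstract}
Lowrey gave a criterion for an autoequivalence to preserve the semistable objects and Harder--Narasimhan filtrations of a Bridgeland stability condition. We give a short, self-contained proof. From the hypotheses we build a second stability condition with the same central charge. One truncation lemma, applied twice, shows that it equals the first. The proof uses neither local finiteness nor abelian categories, and it also yields a necessary and sufficient form of the criterion.
\end{abstract}

\section{Introduction}

An autoequivalence of a triangulated category carries one stability condition to another, and usually the two have different semistable objects. The exceptions are valuable, because they identify the categories of semistable objects of different phases. The standard example is the Fourier--Mukai transform of an elliptic curve. It moves every semistable object through a quarter turn, although it does not preserve the category of coherent sheaves.

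Lowrey \cite{Low} calls an autoequivalence \emph{compatible} with a stability condition if it preserves semistable objects and Harder--Narasimhan filtrations. His main theorem \cite[Theorem 3.13]{Low} detects compatibility from a single t-structure and the central charge.

\begin{thmintro}
Let $(Z,\sP)$ be a stability condition on a triangulated category $\sT$, and let $\sA$ be the heart of the t-structure $\sD^{\le0}=\sP(0,\infty)$. An exact autoequivalence $\Phi$ is compatible with $(Z,\sP)$ provided that
\begin{enumerate}
\item[(i)] $\Phi(\sA)\subset\sD^{\le M}\cap\sD^{\ge M-1}$ for some $M\in\mZ$;
\item[(ii)] $\Phi$ induces an automorphism of $\image(Z)\cong K(\sT)/\ker Z$;
\item[(iii)] after $\Phi$ is shifted so that $M=0$, this automorphism preserves strict inequalities and equalities of phases on $\ec$.
\end{enumerate}
\end{thmintro}

\noindent The set $\ec$ consists of certain charges of semistable objects and is recalled in \S\ref{criterion}. Lowrey also assumes that $(Z,\sP)$ is locally finite, which we do not need. He applies the theorem to autoequivalences and moduli of sheaves on cycles of projective lines. We do not revisit those applications.

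The proof in \cite{Low} has two stages. First, five lemmas show that $\Phi$ sends each semistable object into a shift of $\sA$. Then (i)--(iii) are established anew for every rotation of $(Z,\sP)$. This takes a case analysis, changes of the branch of the logarithm, and a limiting argument along a sequence of angles.

We never transport the hypotheses. Conditions (ii) and (iii) predict the phase $h(t)$ that $\Phi(E)$ should have when $E$ is semistable of phase $t$. We \emph{declare} $\Phi(E)$ to be semistable of that phase. Since $h$ is increasing, this defines a stability condition $(Z,\sQ)$, with the original central charge. Condition (i) says that $\sQ$ is close to $\sP$ at phase $0$, and this forces $\sQ=\sP$.

The last implication is a known rigidity principle. Bridgeland proved that stability conditions with the same charge coincide if their slicings are at distance less than $1$ \cite[Lemma 6.4]{Bri}. Bayer, Macr\`i and Stellari proved the same when the two hearts are tilts of a common heart \cite[Lemma 8.11]{BMS}; see also \cite[\S4]{FLZ}. The version we need, Lemma \ref{rigid}, is equivalent to a lemma of Li, Macr\`i, Perry, Stellari and Zhao \cite[Lemma 2.15]{LMPSZ}, and we use their contradiction between opposite half-planes. They identify the hearts by two truncation arguments and then appeal to the description of stability conditions by hearts \cite[Proposition 5.3]{Bri}. We give a full proof that is shorter. A symmetric form of the hypothesis leaves only one truncation argument, and reusing it at every real phase replaces the appeal to hearts. The idea of testing semistability against all the t-structures of a slicing is already in \cite{Low}, and relabelling phases is modelled on Bridgeland's action of $\widetilde{\mathrm{GL}}{}^+(2,\mR)$. Our contribution is the reduction of the criterion to rigidity, which we have not seen elsewhere, together with this shortening.

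The paper is arranged as follows. In \S\ref{background} we recall stability conditions and the three elementary facts about them that we use. In \S\ref{compatible} we state the criterion, prove it, and deduce a necessary and sufficient version. Two examples in \S\ref{examples} clarify the hypotheses.

\subsection{A note on notation}

The category $\sT$ is essentially small, autoequivalences are exact, and subcategories are full and closed under isomorphism. For $z\in\mC^*$, let $\phi_f(z)$ be the number in $(0,2]$ with $z\in\mR_{>0}e^{i\pi\phi_f(z)}$. We put $\mH=\{z\in\mC^*\mid \phi_f(z)\le1\}$. This half-plane is closed under addition and is disjoint from $-\mH$.

\section{Background}\label{background}

\begin{definition}[\cite{Bri}]\label{stab}
A stability condition $(Z,\sP)$ on $\sT$ is a homomorphism $Z\colon K(\sT)\to\mC$ together with additive subcategories $\sP(t)$, $t\in\mR$, such that
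\begin{enumerate}
\item[(a)] $Z(E)\in\mR_{>0}e^{i\pi t}$ for $0\ne E\in\sP(t)$;
\item[(b)] $\sP(t+1)=\sP(t)[1]$;
\item[(c)] $\Hom(\sP(t),\sP(s))=0$ for $t>s$;
\item[(d)] every nonzero $E$ admits a sequence $0=E_0\to E_1\to\dots\to E_n=E$ whose successive cones are nonzero objects of $\sP(t_1),\dots,\sP(t_n)$, with $t_1>\dots>t_n$.
\end{enumerate}
\end{definition}

Nonzero objects of $\sP(t)$ are \emph{semistable of phase $t$}. The sequence in (d) is the \emph{Harder--Narasimhan (HN) filtration} of $E$, and it is unique up to isomorphism. For an interval $I$, let $\sP(I)$ consist of $0$ and the objects whose HN phases all lie in $I$. We abbreviate $\sP(-\infty,c]$ and $\sP(c,\infty)$ to $\sP(\le c)$ and $\sP(>c)$. The following hold for every $c\in\mR$.
\begin{enumerate}
\item[(F1)] Every $E$ lies in a triangle $C[-1]\to F\to E\to C$ with $F\in\sP(>c)$ and $C\in\sP(\le c)$.
\item[(F2)] $\sP(>c)$ is the left orthogonal of $\sP(\le c)$ for $\Hom$, and $\sP(\le c)$ is the right orthogonal of $\sP(>c)$. In particular, both are closed under extensions.
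\item[(F3)] If $0\ne F\in\sP(c,c+1]$, then $Z(F)\in e^{i\pi c}\,\mH$.
\end{enumerate}
The first two express that $\sP(>c)$ defines a t-structure \cite[\S3]{Bri}. The third follows by adding the charges of the HN factors of $F$.

\section{Compatible autoequivalences}\label{compatible}

Fix a stability condition $(Z,\sP)$ and an autoequivalence $\Phi$. Put $\sA=\sP(0,1]$ and
\[
S=\{t\in\mR\mid\sP(t)\ne0\},\qquad S_0=S\cap(0,1].
\]
By axiom (b), $S=S_0+\mZ$.

\subsection{Definition of compatibility}

\begin{definition}[{\cite[Definition 3.1]{Low}}]
We call $\Phi$ \emph{compatible} with $(Z,\sP)$ if it sends semistable objects to semistable objects, and sends the HN filtration of every $E$ to an HN filtration of $\Phi(E)$.
\end{definition}

This property is unchanged when $\Phi$ is composed with a shift.

\subsection{The criterion}\label{criterion}

We have $\sD^{\le M}\cap\sD^{\ge M-1}=\sP(-M,2-M]$. As in \cite[\S3.2]{Low}, we replace $\Phi$ by $\Phi[M]$ before formulating the remaining hypotheses; Example \ref{normalization} shows why. Hypotheses (i) and (ii) then read as follows.

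\begin{condition}\label{C1}
$\Phi(\sA)\subset\sP(0,2]$.
\end{condition}

\begin{condition}\label{C2}
There is an automorphism $g$ of the group $\image(Z)\subset\mC$ such that $Z(\Phi(E))=gZ(E)$ for all $E$.
\end{condition}

Let $\Sigma\subset\mH$ be the set of charges of semistable objects of $\sA$. Lowrey's effective set is $\Sigma\cup-\Sigma$. His comparable set consists of the $v\in\image(Z)\cap\mH$, together with the negatives of those for which $gv\in\mH$. The intersection of the two is
\[
\ec=\Sigma\cup\{-v\mid v\in\Sigma,\ gv\in\mH\}.
\]
Hypothesis (iii) is the following.

\begin{condition}\label{C3}
Let $v,w\in\ec$. If $\phi_f(v)<\phi_f(w)$, then $\phi_f(gv)<\phi_f(gw)$. If $\phi_f(v)=\phi_f(w)$, then $\phi_f(gv)=\phi_f(gw)$.
\end{condition}

We use Conditions \ref{C2} and \ref{C3} only to produce the following function. Its definition involves the charge of $\Phi(E)$, but not its semistability.

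\begin{definition}
A \emph{phase function} for $\Phi$ is a strictly increasing map $h\colon S\to\mR$ such that $h(t+1)=h(t)+1$, $h(S_0)\subset(0,2]$, and
\begin{equation}\label{charge}
Z(\Phi(E))\in\mR_{>0}e^{i\pi h(t)}\qquad\text{for all }0\ne E\in\sP(t).
\end{equation}
\end{definition}

\subsection{Proof of the criterion}

\begin{lemma}\label{phase}
If Conditions \ref{C2} and \ref{C3} hold, then $\Phi$ has a phase function.
\end{lemma}

\begin{proof}
For $t\in S_0$, choose $0\ne E_t\in\sP(t)$ and put $v_t=Z(E_t)$ and $h(t)=\phi_f(gv_t)$. Here $gv_t\neq0$ because $g$ is injective. By Condition \ref{C3}, $h$ is independent of the choices and strictly increasing on $S_0$. Extend it by $h(t+n)=h(t)+n$ for $n\in\mZ$. Then \eqref{charge} holds.

To see that $h$ is strictly increasing on $S$, it remains to check that $h(s)<h(t)+1$ for $s,t\in S_0$. If $h(t)>1$, this holds because $h(s)\le2$. If $h(t)\le1$, then $gv_t\in\mH$, so $-v_t\in\ec$. Since $\phi_f(v_s)=s<t+1=\phi_f(-v_t)$, Condition \ref{C3} gives $h(s)<\phi_f(-gv_t)=h(t)+1$.
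\end{proof}

In the next two lemmas, $(Z,\sQ)$ is a second stability condition with the same central charge. For $c\in\mR$, say that $\sP$ and $\sQ$ are \emph{close at $c$} if
\[
\sQ(\le c)\subset\sP(\le c+1)\qquad\text{and}\qquad\sP(\le c)\subset\sQ(\le c+1).
\]
This relation is symmetric in $\sP$ and $\sQ$. By axiom (b), it depends only on $c$ modulo $\mZ$.

\begin{lemma}\label{cut}
If $\sP$ and $\sQ$ are close at $c$, then $\sP(\le c)=\sQ(\le c)$.
\end{lemma}

\begin{proof}
Let $E\in\sQ(\le c)$, and take the triangle $C[-1]\to F\to E\to C$ of (F1), with $F\in\sP(>c)$ and $C\in\sP(\le c)$. Since $C[-1]\in\sP(\le c-1)\subset\sQ(\le c)$, closure under extensions gives $F\in\sQ(\le c)\subset\sP(\le c+1)$. Since $\sQ(\le c-1)\subset\sP(\le c)$, taking left orthogonals gives $F\in\sQ(>c-1)$. Thus
\[
F\in\sP(c,c+1]\cap\sQ(c-1,c].
\]
If $F$ were nonzero, (F3) would put $Z(F)$ in both $e^{i\pi c}\,\mH$ and $-e^{i\pi c}\,\mH$, which are disjoint. Hence $F=0$ and $E\cong C\in\sP(\le c)$. The other inclusion follows by symmetry.
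\end{proof}

\begin{lemma}[cf.\ {\cite[Lemma 2.15]{LMPSZ}}]\label{rigid}
If $\sP$ and $\sQ$ are close at $0$, then $\sP=\sQ$.
\end{lemma}

\begin{proof}
By Lemma \ref{cut}, $\sP(\le n)=\sQ(\le n)$ for every integer $n$. Every interval $[c,c+1]$ contains an integer $n$, so
\[
\sQ(\le c)\subset\sQ(\le n)=\sP(\le n)\subset\sP(\le c+1),
\]
and likewise with $\sP$ and $\sQ$ exchanged. They are therefore close at every $c$, and Lemma \ref{cut} gives $\sP(\le c)=\sQ(\le c)$ for all $c$. By (F2), also $\sP(>c)=\sQ(>c)$. Finally, $\sP(t)=\sP(\le t)\cap\bigcap_{c<t}\sP(>c)$, and the same formula holds for $\sQ$.
\end{proof}

\begin{proposition}\label{key}
Suppose that $\Phi$ satisfies Condition \ref{C1} and has a phase function $h$. Then $h(S)=S$, and $\Phi(\sP(t))=\sP(h(t))$ for all $t\in S$. In particular, $\Phi$ is compatible with $(Z,\sP)$.
\end{proposition}

\begin{proof}
Define
\[
\sQ(h(t))=\Phi(\sP(t))\quad\text{for }t\in S,\qquad\qquad\sQ(u)=0\quad\text{for }u\notin h(S).
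\]
Then $(Z,\sQ)$ is a stability condition. Axiom (a) is \eqref{charge}, and (b) holds because $h(t+1)=h(t)+1$. Axioms (c) and (d) are carried over from $\sP$ by the equivalence $\Phi$, because $h$ is strictly increasing.

Let $t\in S\cap(n,n+1]$ with $n\in\mZ$. Shifting the inclusions $h(S_0)\subset(0,2]$ and $\Phi(\sA)\subset\sP(0,2]$ gives
\[
h(t)\in(n,n+2]\qquad\text{and}\qquad\sQ(h(t))\subset\sP(n,n+2].
\]
If $h(t)\le0$, then $n\le-1$; hence $\sQ(\le0)\subset\sP(\le1)$. If $h(t)>1$, then $n\ge0$; hence $\sQ(>1)\subset\sP(>0)$, and taking right orthogonals gives $\sP(\le0)\subset\sQ(\le1)$. So $\sP$ and $\sQ$ are close at $0$, and $\sP=\sQ$ by Lemma \ref{rigid}. This is the first assertion.

It follows that $\Phi$ turns an HN filtration with phases $t_1>\dots>t_n$ into a filtration with semistable factors of phases $h(t_1)>\dots>h(t_n)$. This is again an HN filtration.
\end{proof}

\begin{theorem}[Lowrey's criterion]\label{main}
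If $\Phi[M]$ satisfies Conditions \ref{C1}, \ref{C2} and \ref{C3} for some $M\in\mZ$, then $\Phi$ is compatible with $(Z,\sP)$.
\end{theorem}

\begin{proof}
Apply Lemma \ref{phase} and Proposition \ref{key} to $\Phi[M]$.
\end{proof}

Lowrey suggests in \cite[Remark 3.1]{Low} that Condition \ref{C2} may be stronger than necessary. The hypotheses of Proposition \ref{key} turn out to be exactly what is needed.

\begin{corollary}\label{iff}
An autoequivalence is compatible with $(Z,\sP)$ if and only if one of its shifts satisfies Condition \ref{C1} and has a phase function.
\end{corollary}

\begin{proof}
Sufficiency is Proposition \ref{key}. Conversely, let $\Phi$ be compatible and $\sT\neq0$. Take nonzero $E\in\sP(s)$ and $E'\in\sP(t)$, and apply $\Phi$ to the HN filtration of $E\oplus E'$. For $s=t$, this shows that the phase $h(t)$ of $\Phi(E')$ depends only on $t$. For $s<t$, it shows that $h(s)<h(t)$. Clearly $h(t+1)=h(t)+1$, and \eqref{charge} holds. Any two values of $h$ on $S_0$ thus differ by less than $1$, so $h(S_0)\subset[a,a+1]$ for some $a\in\mR$. Choose $M\in\mZ$ with $a+M\in(0,1]$. Then $\Phi[M]$ satisfies Condition \ref{C1} and has the phase function $h+M$.
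\end{proof}

We also recover the form of the criterion that gives \emph{strong compatibility} \cite[Corollary 3.15]{Low}. Recall from \cite[Lemma 8.2]{Bri} that an element of $\widetilde{\mathrm{GL}}{}^+(2,\mR)$ is a pair $(g,\tilde h)$. Here $g\in\mathrm{GL}^+(2,\mR)$, and $\tilde h\colon\mR\to\mR$ is an increasing map with $\tilde h(t+1)=\tilde h(t)+1$ and $g(e^{i\pi t})\in\mR_{>0}e^{i\pi\tilde h(t)}$. The actions on stability conditions are
\[
(Z,\sP)\cdot(g,\tilde h)=(g^{-1}Z,\ \sP\circ\tilde h),\qquad\Phi\cdot(Z,\sP)=(Z\circ\Phi^{-1},\ \Phi(\sP)).
\]

\begin{corollary}
Suppose that Conditions \ref{C1}--\ref{C3} hold and that $g$ extends to an element of $\mathrm{GL}^+(2,\mR)$. Then $\Phi\cdot(Z,\sP)=(Z,\sP)\cdot(g,\tilde h)$ for some lift $(g,\tilde h)$.
\end{corollary}

\begin{proof}
Let $h$ be the phase function and $(g,\tilde h)$ any lift. On $S$, the difference $\tilde h-h$ is $1$-periodic and takes values in $2\mZ$. For $s<t$ in $S_0$, both $h(t)-h(s)$ and $\tilde h(t)-\tilde h(s)$ lie in $(0,1)$, so the difference is constant. Change the lift so that $\tilde h=h$ on $S$. Proposition \ref{key} then gives $\Phi(\sP(t))=\sP(\tilde h(t))$ for all real $t$, both sides being zero for $t\notin S$. The equality of charges is Condition \ref{C2}.
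\end{proof}

\section{Two examples}\label{examples}

Let $\sA$ be the category of finite-dimensional $\mC\times\mC$-modules, with simple objects $L_1$ and $L_2$, and let $\sT=\mathrm{D}^{\mathrm b}(\sA)$. Any choice of $Z(L_1),Z(L_2)\in\mH$ defines a stability condition with heart $\sA$. Autoequivalences of $\sT$ may exchange the two factors and shift them independently.

\begin{example}
Take $Z(L_1)=-1$ and $Z(L_2)=-2$, so that $\sP(1)=\sA$. Exchanging the factors is compatible with $(Z,\sP)$. However, it sends the class $2[L_1]-[L_2]\in\ker Z$ to a class of charge $-3$, so Condition \ref{C2} fails. Thus Corollary \ref{iff} applies in strictly more cases than Theorem \ref{main}.
\end{example}

\begin{example}\label{normalization}
Take $Z(L_1)=e^{i\pi/4}$ and $Z(L_2)=e^{3i\pi/4}$, and let $\Phi(L_1)=L_2[2]$ and $\Phi(L_2)=L_1[1]$. Then $\Phi(\sA)\subset\sP(1,3]$, so (i) holds with $M=-1$. Condition \ref{C2} holds, with $g$ equal to multiplication by $i$. The phases on $\ec$ are $\frac14,\frac34,\frac54$, and $g$ sends them to $\frac34,\frac54,\frac74$. So $\Phi$ itself satisfies Condition \ref{C3}. But $\Phi(L_1)$ and $\Phi(L_2)$ have phases $\frac{11}4>\frac54$, so $\Phi$ reverses the order of $L_1$ and $L_2$ and is not compatible. Condition \ref{C3} must therefore be imposed after normalizing to $M=0$, as it is in \cite{Low} and above. For even $M$ the normalization does not change $g$.
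\end{example}

\end{document}
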